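\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bA}{\bar{A}_5}

\title[Nonsolvable subgroups of the plane Cremona group]{A short proof of the classification of finite nonsolvable subgroups in the plane Cremona group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tsygankov's classification of the finite nonsolvable subgroups of the plane Cremona group, including the equations of their minimal models and the birational maps between these models. Three points of the original statement are corrected.
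\end{abstract}

\maketitle

\section{Introduction.}

The study of finite subgroups of the plane Cremona group $\Cr_2(\CC)$ goes back to Bertini, Kantor and Wiman. Since the work of Manin and Iskovskikh it has been carried out in terms of \emph{$G$-surfaces}, that is, smooth projective surfaces with a faithful action of a finite group $G$. Conjugacy classes of finite subgroups of $\Cr_2(\CC)$ correspond to equivariant birational classes of rational $G$-surfaces. Each class contains a \emph{$G$-minimal} surface, one on which no invariant set of disjoint $(-1)$-curves can be contracted.

\begin{theorem}[\cite{Manin}, \cite{Isk79}]
A $G$-minimal rational surface $S$ is either a del Pezzo surface with $\Pic(S)^G\simeq\ZZ$, or an equivariant conic bundle $\phi:S\to\PP^1$ with $\Pic(S)^G\simeq\ZZ^2$.
\end{theorem}

We call these two classes $\mathbb{D}$ and $\mathbb{CB}$.

Dolgachev and Iskovskikh \cite{DI} studied both classes for all finite groups, describing the groups in $\mathbb{CB}$ as extensions. For nonsolvable $G$, Tsygankov \cite{T} made the answer explicit. His theorem has three parts: equations of the minimal surfaces together with the action of $G$, a description of the birational maps between them, and the list of groups. Later work treats the group $A_5$ \cite{Ch}, linearization \cite{PSY}, and actions on del Pezzo surfaces \cite{CTZ1}, \cite{CTZ2}. We know of no other derivation of the equations of the conic bundles, which form the core of \cite{T}.

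The statement in \cite{T} needs three corrections. (All references are to the arXiv text.)
\begin{itemize}
\item The series $\ZZ_n\times\bA$ and $D_n\times\bA$ must be replaced by the central products $\ZZ_{2n}\circ\bA$ and $D_{2n}\circ\bA$. These are different groups when $n$ is even (Remark \ref{r:list}).
\item The diagonal action of $A_5$ on $\PP^1\times\PP^1$ can be twisted by an outer automorphism, as is well known (see \cite{PSY}, \cite{Pr}). This adds an action of $S_5$ on the quadric and further conic bundles.
\item The surfaces with group $\ZZ_2\times A_5$ in \cite[Theorem 3.12]{T} are not minimal (Remark \ref{r:double}).
\end{itemize}

Our aim is a simpler proof of all three parts of the corrected theorem. The proof in \cite{T} divides the conic bundles with singular fibres into six cases, each with its own model. It depends on the structure theorems of \cite[Section 5]{DI} and on the analysis of quotient surfaces in \cite{T2}. The other parts use the tables of \cite[Section 6]{DI} and the factorization of birational maps into elementary links.

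We need none of these results. The main observation is that, on a conic bundle with singular fibres, $G$ is generated by its fibrewise part and a \emph{commuting} image of the binary icosahedral group. The bundle of planes spanned by the conics then splits equivariantly. So $S$ is given by one ternary quadratic form on which $G$ acts through constant matrices, and diagonalizing the fibrewise part yields the equations. The individual tools are standard and are credited where they appear.

Section \ref{s:dp} treats the class $\mathbb{D}$ and Section \ref{s:cb} the class $\mathbb{CB}$. Section \ref{s:conj} describes the birational maps, and Section \ref{s:list} lists the groups.

We work over $\CC$, and from now on \emph{$G$ is finite and nonsolvable}. The notation is as follows.
\begin{itemize}
\item $\varepsilon_n$ is a primitive $n$-th root of unity, and $\mu_n=\langle\varepsilon_n\rangle$.
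\item $D_n$ is the dihedral group of order $2n$; thus $D_2=\ZZ_2^2$.
\item $A_5\subset PGL_2$ is a fixed icosahedral group. Its preimage $\bA\subset SL_2$ acts on $t=(t_0,t_1)$. An \emph{invariant} is a binary form fixed by $\bA$. Since $\bA$ is perfect, it has no nontrivial characters.
\item For $B=\ZZ_{2n}$ or $D_{2n}$, the group $B\circ\bA$ is the quotient of $B\times\bA$ that identifies the rotation of order two with $-1$.
\end{itemize}

Besides textbook surface theory, including the standard models of del Pezzo surfaces \cite[Chapters 8, 9]{Do}, we use four classical facts.
\begin{enumerate}
\item[(F1)] (Klein \cite{Kl}.) A finite subgroup of $PGL_2$ is cyclic, dihedral, $A_4$, $S_4$, or conjugate to $A_5$. The group $A_5$ is its own normalizer. Its orbits on $\PP^1$ have length $60$, except for three \emph{short} orbits, which are the zeros of invariants $\Phi_{12}$, $\Phi_{20}$, $\Phi_{30}$ of the indicated degrees. In particular, $\Phi_{30}$ divides every invariant of degree $\equiv2\pmod4$.
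\item[(F2)] (Schur.) Every perfect central extension of $A_5$ is a quotient of $\bA\to A_5$. The nontrivial two-dimensional representations of $\bA$ are the standard one and its twist by the outer automorphism.
\item[(F3)] (See \cite{Bl}.) A finite nonsolvable subgroup of $PGL_3$ with no fixed point is conjugate to one of three groups: $A_5$, preserving a smooth conic; the Valentiner group $A_6$; or the automorphism group $L_2(7)$ of the Klein quartic, which preserves no other quartic.
\item[(F4)] A finite group of automorphisms fixing a point of a smooth surface acts faithfully on the tangent plane. Hence $A_5$, $L_2(7)$ and $S_4$ never have fixed points.
\end{enumerate}

\section{The case of del Pezzo surfaces.}\label{s:dp}

The surfaces in this section are classical, and their automorphisms are studied in \cite{DI}. We derive the list directly, mostly from the fact that $A_5$ has no orbit of length less than $12$ on $\PP^1$.

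\begin{theorem}\label{t:dp}
Up to isomorphism, the pairs $(S,G)\in\mathbb{D}$ are the following.
\begin{enumerate}
\item $S=\PP^2$. The group $G$ is one of the three groups in \textup{(F3)}, or it is $\mu_{2n}\bA\simeq\ZZ_{2n}\circ\bA$ acting linearly on $\CC^2\subset\PP^2$.
\item $S=\PP^1\times\PP^1$ and $G=\langle H,\tau\rangle$, where $\tau$ exchanges the factors. Here $H$ is $A_5\times A_5$, or the graph $\{(a,\sigma a):a\in A_5\}$ with $\sigma$ the identity or conjugation by a transposition. Respectively, $G\simeq A_5\wr S_2$, $\ZZ_2\times A_5$, $S_5$.
\item $S$ is the blowup of $\PP^2$ in four general points, and $G$ is $\Aut(S)\simeq S_5$ or its subgroup $A_5$.
\item $S$ is the cubic $T_0^2T_1+T_1^2T_2+T_2^2T_3+T_3^2T_0=0$, and $G=\Aut(S)\simeq S_5$.
\item $S$ is the surface $T_3^2+T_0^3T_1+T_1^3T_2+T_2^3T_0=0$ in $\PP(1,1,1,2)$, and $G$ is $\Aut(S)\simeq\ZZ_2\times L_2(7)$ or its subgroup $L_2(7)$.
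\end{enumerate}
\end{theorem}

\begin{proof}
The surface $\FF_1$ and the surface of degree $7$ have an invariant $(-1)$-curve. In degree $6$ the group $\Aut(S)=(\CC^*)^2\rtimes D_6$ is solvable. We go through the other degrees.

\emph{Degree $9$.} If $G$ fixes a point, it also preserves a line missing that point, so $G\subset GL_2$. We may assume that its image in $PGL_2$ is $A_5$. Then $G\subset\CC^*\bA$ and $[G,G]=\bA$, whence $G=\mu_{2n}\bA$.

\emph{Degree $8$.} The subgroup $H=G\cap(PGL_2\times PGL_2)$ has index two. Its two projections are isomorphic, so we may take both to be $A_5$. By Goursat's lemma, $H$ is $A_5\times A_5$ or the graph of an automorphism, and conjugation changes this automorphism by any inner one. Each $H$ in (2) is normalized by $\tau$, and by (F1) it is its own normalizer in $PGL_2\times PGL_2$. Hence $G=\langle H,\tau\rangle$.

\emph{Degree $5$.} The group $\Aut(S)=S_5$ acts on $K_S^\perp$ by its reflection representation, in which $A_5$ fixes no nonzero vector.

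\emph{Degree $4$.} The group $G$ acts on the pencil of quadrics through $S\subset\PP^4$ and permutes its five singular members. The kernel of this action fixes their five vertices, so it is diagonal. The image is therefore $A_5$ with an invariant set of five points, contrary to (F1).

\emph{Degree $3$.} Here $G$ embeds in $W(E_6)$, of order $2^7\cdot3^4\cdot5$. By Burnside's $p^aq^b$ theorem, $G$ has an element of order $5$. Lift it to a matrix $\diag(\varepsilon_5^{a_j})$ fixing the equation of $S$. By smoothness, for each $j$ the equation contains a monomial $T_j^2T_k$. So the set of residues $a_j$ is stable under multiplication by $-2$, and we may take $(a_j)=(1,3,4,2)$. The only invariant cubic monomials are then the four in (4), and rescaling gives that equation.

Thus only one smooth cubic has an automorphism of order $5$, and it must be the Clebsch surface. Its automorphism group is $S_5$, and it is the $A_5$-equivariant blowup of a six-point orbit in $\PP^2$ \cite[Section 9.5]{Do}. So $\Pic(S)^{A_5}$ has rank two. If $\Pic(S)^{S_5}$ had rank two, then $S_5$ would act on $\PP^2$, contrary to (1).

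\emph{Degree $2$.} The surface is a double plane branched over a smooth quartic $C$, and $\Aut(S)=\ZZ_2\times\Aut(C)$. Each group in (1) other than $L_2(7)$ has a subgroup acting as $A_5$ on a line or a smooth conic. This curve meets $C$ in at most eight points, contrary to (F1). So we are in case (5).

Conversely, by (F1) the group $L_2(7)$ acts on no conic bundle. If the pair $(S,L_2(7))$ were not in $\mathbb{D}$, it would therefore contract onto $\PP^2$, by the cases already treated. This would give an orbit of length at most $7$, with stabilizer $S_4$ or $L_2(7)$, contrary to (F4).

\emph{Degree $1$.} The surface is $u^2=y^3+a_4(t)y+a_6(t)$ in $\PP(1,1,2,3)$, and its automorphisms act linearly on $t$ and rescale $y$ and $u$. So $G$ acts on the $t$-line with abelian kernel and image $A_5$, preserving the zeros of $a_4$ and $a_6$. By (F1) both forms vanish identically, and $S$ is singular.
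\end{proof}

\section{The case of conic bundles.}\label{s:cb}

Let $(S,G,\phi)\in\mathbb{CB}$, and let $r=8-K_S^2$ be the number of singular fibres. The action on the base gives an exact sequence
\[
1\to G_K\to G\to G_B\to1,\qquad G_B\subset PGL_2.
\]
Our models lie in scrolls. The scroll $\FF(w_0,\dots,w_k)$ is the bundle of lines in $\bigoplus\OO_{\PP^1}(w_j)$. Its points are pairs of nonzero vectors $(t;x)$ modulo
\begin{equation}\label{e:scroll}
(t;x_0,\dots,x_k)\sim(\lambda t;\ \nu\lambda^{w_0}x_0,\dots,\nu\lambda^{w_k}x_k),\qquad\lambda,\nu\in\CC^*.
\end{equation}
For example, $\FF(n,0)$ is the Hirzebruch surface $\FF_n$.

\begin{theorem}\label{t:Fn}
The triples in $\mathbb{CB}$ with $r=0$ are the following.
\begin{enumerate}
\item $S=\FF_0$, and $G$ is $B\times A_5$ or $A_5\times B$ with $B\subset PGL_2$ finite, or one of the two graphs in Theorem \ref{t:dp}\textup{(2)}.
\item $S=\FF(n,0)$ with $n\ge2$, and $G$ is generated by $\bA$, acting only on $t$, and by $x_0\mapsto\varepsilon_mx_0$. If $n$ is even, then $G\simeq\ZZ_m\times A_5$. If $n$ is odd, we may take $m$ even, and then $G\simeq\ZZ_m\circ\bA$.
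\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Goursat's lemma, and $\FF_1$ is not minimal. For $n\ge2$ the automorphisms are $(t;x_0,x_1)\mapsto(At;\kappa x_0+F(t)x_1,x_1)$ with $A\in SL_2$. The finite group $G$ acts on the affine space of sections $x_0=F(t)x_1$, so it fixes one, say $x_0=0$. Then $G$ lies in the image of $SL_2\times\CC^*$, and $[G,G]$ is the image of $\bA$. Finally, $-1\in\bA$ acts as $x_0\mapsto(-1)^nx_0$ by \eqref{e:scroll}.
\end{proof}

For the rest of this section $r>0$. The space $\Pic(S)\otimes\mathbb{Q}$ has a basis consisting of $K_S$, the fibre class $f$, and the differences of the two components of the singular fibres. So $\Pic(S)^G$ has rank two if and only if
\begin{equation}\tag{M}
\text{the components of each singular fibre are exchanged by an element of $G$.}
\end{equation}
When $r\ge8$, condition (M) also implies $G$-minimality. Indeed, an invariant union $E\equiv-aK_S+bf$ of $k>0$ disjoint $(-1)$-curves would have $2a=E\cdot f\ge0$ and $-k=E^2=a(2k-aK_S^2)\ge0$.

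The first lemma is a variant of a local argument in \cite[Section 5]{DI}.

\begin{lemma}\label{l:node}
The group $G_K$ is cyclic or dihedral, $G_B\simeq A_5$, and $r\ge12$. An element exchanging the components of a fibre has twice the order of its image in $G_B$. In particular, $G_K\ne1$.
\end{lemma}

\begin{proof}
At the node of a singular fibre, the leading term of $\phi$ is a quadratic form $\xi\eta$ on the tangent plane. The group $G_K$ preserves it, so $G_K\subset O_2(\CC)$ by (F4). Hence $G_K$ is cyclic or dihedral, and (F1) gives $G_B\simeq A_5$ and $r\ge12$.

An element $g$ exchanging the components acts by $(\xi,\eta)\mapsto(\alpha\eta,\beta\xi)$. Then $g^2$ is the scalar $\alpha\beta$, and $g$ acts on the tangent line of the base by the same scalar. Since $g$ has even order, the claim follows.
\end{proof}

We choose the coordinates $t$ so that $G_B=A_5$. The next lemma is the main step. The embedding it uses appears in \cite{T} for $G_K\simeq\ZZ_2^2$. The splitting argument is the equivariant form of Grothendieck's theorem; compare \cite{Ku}, \cite{BKP}.

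\begin{lemma}\label{l:lin}
The group $G$ is a quotient of $G_K\times\bA$, and $S$ is a hypersurface
\[
q(t;x)=\sum q_{jk}(t)x_jx_k=0,\qquad\deg q_{jk}=N-w_j-w_k,
\]
in a scroll $\FF(w_0,w_1,w_2)$. An element $(g,\gamma)$ acts by $(t;x)\mapsto(\gamma t;R(g,\gamma)x)$, where $R$ is a representation of $G_K\times\bA$ on $\CC^3$ preserving the grading by the weights $w_j$. The form $q$ is fixed by $\bA$ and is semi-invariant under $G_K$.
\end{lemma}

\begin{proof}
The last term $H$ of the derived series of $G$ is perfect and maps onto $A_5$. The automorphism group of a cyclic or dihedral group is solvable, so $H$ centralizes $G_K$. Thus $H$ is a perfect central extension of $A_5$, and (F2) gives a surjection $G_K\times\bA\to G_KH=G$.

The sheaf $\omega_S^{-1}$ embeds every fibre as a plane conic. So $S$ embeds equivariantly in the bundle of lines of the rank three bundle $\mathcal{E}=(\phi_*\omega_S^{-1})^\vee$. The group $G_K\times\bA$ acts on $\mathcal{E}$, and it acts on every $\OO(w)$ through $\bA\subset SL_2$.

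By Grothendieck's theorem $\mathcal{E}$ is a sum of line bundles. Let $w$ be their largest degree, and put $V_w=\Hom(\OO(w),\mathcal{E})$. Evaluation embeds $V_w\otimes\OO(w)$ equivariantly as a direct summand of $\mathcal{E}$. Averaging a projection onto it gives an invariant complement. By induction $\mathcal{E}\simeq\bigoplus V_w\otimes\OO(w)$ equivariantly, and we take $R=\bigoplus V_w$. The equation $q$ is unique up to a constant, so it transforms by a character.
\end{proof}

Three remarks will be used in every case below.
\begin{enumerate}
\item[(a)] An abelian subgroup of $G_K$ can be diagonalized by a constant change of the $x_j$ that respects the weights. The group $\bA$ preserves its common eigenspaces, and acts trivially on those of dimension one.
\item[(b)] The surface $q=0$ is smooth if and only if $\det q$ is squarefree. Indeed, a singular point over $t$ is a nonzero vector of $\ker q(t)$ on which the derivative $q'(t)$ vanishes. If the kernel is a line, such a vector exists exactly when $t$ is a multiple root of $\det q$. If the kernel is larger, both conditions hold.
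\item[(c)] By \eqref{e:scroll}, the element $-1\in\bA$ acts on the fibres by the matrix
\[
z=\diag\bigl((-1)^{w_j}\bigr)R(1,-1),
\]
which must represent an element of $G_K$. If $z$ is scalar, then $G\simeq G_K\times A_5$. Otherwise $G\simeq G_K\circ\bA$.
\end{enumerate}
Conversely, take $q$ and $R$ as in Lemma \ref{l:lin}, with $G_K$ acting faithfully on $\PP^2$. They define a triple in $\mathbb{CB}$ with fibrewise group $G_K$ as soon as $\det q$ is nonconstant and squarefree, $z$ represents an element of $G_K$, and (M) holds. The proofs below make these conditions explicit, so they give both directions of each theorem.

By Lemma \ref{l:node}, either $G_K$ has an element of order at least $3$, or it is $\ZZ_2$ or $\ZZ_2^2$.

\subsection{The case of exceptional conic bundles.}

\begin{theorem}\label{t:exc}
The triples with $r>0$ in which $G_K$ has an element of order at least $3$ are the following. The surface is
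\[
x_0x_1+c(t)x_2^2=0\quad\text{in }\FF(k,k,0),
\]
where $c$ is a squarefree invariant of degree $2k>0$. The group $\bA$ acts only on $t$, and $G_K\simeq D_n$, $n\ge3$, is generated by
\[
x\mapsto(\varepsilon_nx_0,\varepsilon_n^{-1}x_1,x_2),\qquad x\mapsto(x_1,x_0,x_2).
\]
If $k$ is even, then $G\simeq D_n\times A_5$. If $k$ is odd, then $n$ is even and $G\simeq D_n\circ\bA$. All these groups occur.
\end{theorem}

\begin{proof}
Let $h$ generate the rotation subgroup of $G_K$, of order $n\ge3$. On a general fibre $h$ has two fixed points. These points and the intersection of the tangents at them are eigenvectors of $h$, with eigenvalues proportional to $\varepsilon_n,\varepsilon_n^{-1},1$. The eigenvalues are distinct, so by (a) we may take these to be the coordinate points, and $\bA$ acts only on $t$.

The equation of that fibre involves $x_0x_1$ and $x_2^2$, and no other quadratic monomial has the same eigenvalue under $h$. Hence $q=b(t)x_0x_1+c(t)x_2^2$. By (b) the form $b^2c$ is squarefree, so we may take $b=1$.

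Both $h$ and $\bA$ preserve the divisors $x_0=0$ and $x_1=0$. By (M), therefore, $G_K\ne\langle h\rangle$, and $G_K$ is dihedral. A reflection exchanges the two fixed points of $h$, so it acts by $x\mapsto(\alpha x_1,\alpha^{-1}x_0,x_2)$. This forces $w_0=w_1$, and rescaling makes $\alpha=1$. The reflection exchanges the components of every singular fibre, so (M) holds.

Finally $z=\diag((-1)^k,(-1)^k,1)$, and (c) applies. Both parities of $k$ occur, with $c=\Phi_{12}$ and $c=\Phi_{30}$.
\end{proof}

\begin{remark}
Setting $x_2=1$ shows that $S$ is the minimal resolution of the surface $x_0x_1+c(t)=0$ in $\PP(1,1,k,k)$. This is the exceptional conic bundle of \cite[Theorem 3.7]{T}, with $g=k-1$.

That theorem also allows $n=1,2$, and these cases follow from ours. On an exceptional bundle, every negative curve is invariant under the rotations $\CC^*$, so the two sections $x_2=0$ are the only horizontal negative curves. Hence $G$ preserves this pair and normalizes the rotations $\mu_3$. Theorem \ref{t:exc} applies to $\mu_3G$, and by (M) its subgroup $G$ has generators of the same form with $n\ge1$.
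\end{remark}

\subsection{The case $G_K\simeq\ZZ_2$.}

\begin{theorem}\label{t:Z2}
The triples with $r>0$ and $G_K\simeq\ZZ_2$ are the following. The surface is
\[
Q+c(t)x_2^2=0,\qquad Q=p_0(t)x_0^2+2p_1(t)x_0x_1+p_2(t)x_1^2,
\]
in $\FF(w_0,w_1,w_2)$, where $e=w_0-w_1\ge0$ is even. The group $G_K$ is generated by $\iota:x_2\mapsto-x_2$. The group $\bA$ fixes $Q$ and $x_2$, and acts on $(x_0,x_1)$ by a representation $\rho$, which is trivial if $e>0$. With $\Delta=p_0p_2-p_1^2$, the form $c\Delta$ is nonconstant and squarefree, and one of the following holds.
\begin{enumerate}
\item $c=1$. Write $\deg p_0=2d$. Then $G\simeq\ZZ_2\times A_5$ if $\rho(-1)=(-1)^d$, and $G\simeq\bA$ otherwise.
\item $c=\Phi_{30}$ and $\deg\Delta\equiv4\pmod8$. Then $G\simeq\bA$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (a) we may assume that $\iota=\pm\diag(1,1,-1)$ and that $\bA$ acts by $\rho\oplus1$. A nontrivial $\rho$ is irreducible, which forces $w_0=w_1$. The form $q$ is even or odd in $x_2$, and an odd form would be divisible by $x_2$. So $q=Q+cx_2^2$ and $\det q=c\Delta$. Since $\rho(-1)=\pm1$, the matrix $z$ represents an element of $G_K$ exactly when $e$ is even.

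It remains to express (M). Over a root of $\Delta$ the fibre is $\ell(x_0,x_1)^2+x_2^2=0$, and $\iota$ exchanges its components. Over a root of $c$ the fibre is $Q=0$, and $\iota$ preserves both components. The stabilizer of such a root in $A_5$ must then have even order. Hence, after rescaling, $c=1$ or $c=\Phi_{30}$. If $c=1$, then $d=w_2-w_0$, and (c) gives (1).

Let $c=\Phi_{30}$, let $t$ be a root of $c$, and choose $\gamma\in\bA$ with $\gamma t=it$, where $i=\sqrt{-1}$. By \eqref{e:scroll}, $\gamma$ acts on the coordinates $(x_0,x_1)$ of this fibre by $A=\diag(i^{-w_0},i^{-w_1})\rho(\gamma)$. Since $Q$ is homogeneous and invariant,
\[
Q(t;Ax)=i^{-N}Q(t;x),\qquad\det A=i^{-w_0-w_1}.
\]
A matrix that multiplies the form $\xi\eta$ by $\kappa$ has determinant $\kappa$ if it preserves the two factors, and $-\kappa$ if it exchanges them. So (M) holds exactly when $N-w_0-w_1=\frac12\deg\Delta$ is congruent to $2$ modulo $4$. In that case $G$ has an element of order $4$ by Lemma \ref{l:node}, so $G\simeq\bA$ by (c).
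\end{proof}

\begin{lemma}\label{l:exist}
For each of the three representations $\rho$, case \textup{(1)} occurs with both groups, and case \textup{(2)} occurs. If $\rho$ is trivial and $4\mid e$, then only $\ZZ_2\times A_5$ occurs.
\end{lemma}

\begin{proof}
Let $\rho$ be trivial, so that the $p_j$ are invariants. If $4\mid e$, their degrees are congruent modulo $4$. They are then divisible by $4$, since otherwise $\Phi_{30}^2\mid\Delta$. This proves the last claim. For general invariants $P,P'$ of degree $60$ we have the following examples.
\[
\begin{array}{lll}
Px_0^2+P'x_1^2+x_2^2,&e=0,&\ZZ_2\times A_5;\\
\Phi_{12}x_0^2+\Phi_{20}x_1^2+x_2^2,&e=4,&\ZZ_2\times A_5;\\
\Phi_{30}x_0^2+2Px_0x_1+\Phi_{30}^3x_1^2+x_2^2,\quad&e=30,\quad&\bA;\\
x_0^2+\Phi_{12}x_1^2+\Phi_{30}x_2^2,&e=6,&\bA.
\end{array}
\]
The second is taken from \cite{T}. In the third, $\Delta=(\Phi_{30}^2-P)(\Phi_{30}^2+P)$ cuts out two distinct free orbits.

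Now let $\rho$ be nontrivial, and consider the invariant forms $Q$ with $\deg p_j=k$, where $k=60$ or $90$. Fix $s\in\CC^2\setminus0$, let $\gamma$ generate the stabilizer in $\bA$ of the line $\CC s$, and write $\gamma s=\zeta s$. Every quadratic form $U$ satisfying
\[
\zeta^kU(\rho(\gamma)x)=U(x)
\]
is the value at $s$ of an invariant $Q$. To see this, average $F(t)U(x)$ over $\bA$, where $F$ has degree $k$, is nonzero at $s$, and vanishes at the at most $59$ other points of its orbit in $\PP^1$.

On a free orbit $\gamma=-1$ and $U$ is arbitrary, so the curves $Q=0$ have no base points there. On a short orbit, let $\xi,\eta$ be eigencoordinates of $\rho(\gamma)$. If $\zeta^k=1$, take $U=\xi\eta$. Otherwise $k=90$ and $\gamma$ has order $4$, and we take $U=\xi^2+\eta^2$.

So for general $Q$ the form $\Delta$ has no zero on the short orbits, and the curve $Q=0$ is smooth by Bertini's theorem. Then the surface $Q+x_2^2=0$ is smooth, and $\Delta$ is squarefree by (b). This gives case (1) with $d=30$ and $d=45$, and case (2) with $\deg\Delta=180$.
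\end{proof}

\begin{remark}\label{r:double}
Cases (1) and (2) are called $\Sigma'=\Sigma$ and $\Sigma'\ne\Sigma$ in \cite{T}. The substitution $u=cx_2$ gives the double cover $u^2+cQ=0$ of $\FF_e$ used there. For $e>0$, setting $x_1=1$ yields the weighted hypersurfaces of \cite[Theorems 3.10, 3.12]{T}. For $e=0$, the Segre embedding yields the models of \cite[Theorems 3.8, 3.11]{T}. The condition $\Phi_{30}\nmid Q(t;t)$ of Theorem 3.11 there holds for the standard $\rho$ because $\gamma$ fixes the point $x=t$ and exchanges the roots of $Q$. The group $\ZZ_2\times A_5$, listed in \cite[Theorem 3.12]{T} under case (2), has no element of order $4$ and so cannot satisfy (M).
\end{remark}

\subsection{The case $G_K\simeq\ZZ_2^2$.}

\begin{theorem}\label{t:V4}
The triples with $r>0$ and $G_K\simeq\ZZ_2^2$ are the following. The surface is
\[
H_0(t)x_0^2+H_1(t)x_1^2+H_2(t)x_2^2=0
\]
in the scroll with weights $w_j=-\frac12\deg H_j$, where the $H_j$ are invariants whose product is nonconstant and squarefree. The group $\bA$ acts only on $t$, and $G_K$ changes the signs of the $x_j$. If $\Phi_{30}\mid H_0H_1H_2$, then $G\simeq D_2\circ\bA\simeq\ZZ_2\times\bA$. Otherwise $G\simeq\ZZ_2^2\times A_5$. Both groups occur.
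\end{theorem}

\begin{proof}
Diagonalize $G_K$. Its three characters are distinct, since it acts faithfully on $\PP^2$. So it acts by all sign changes, and by (a) the group $\bA$ acts only on $t$. As before, $q$ is even in each variable, hence diagonal, and (b) gives the condition on the $H_j$. A sign change exchanges the components of any singular fibre, so (M) holds.

The weight $w_j$ is odd exactly when $\Phi_{30}\mid H_j$, and this happens for at most one $j$. Now (c) gives the group. Examples are $(H_j)=(\Phi_{12},\Phi_{20},\Phi_{30})$ and $(\Phi_{12},\Phi_{20},1)$.
\end{proof}

\section{The conjugacy question.}\label{s:conj}

Let $\chi:S\dashrightarrow S'$ be an equivariant birational map of $G$-minimal rational surfaces. Write $f$ and $f'$ for their fibre classes, taken to be zero for a surface in $\mathbb{D}$. Choose a very ample class $L'=-a'K_{S'}+b'f'$ with $a',b'>0$. The strict transform $\mathcal{L}$ of $|L'|$ is an invariant linear system without fixed components, of class $L=-aK_S+bf$ with $a>0$ and $b$ rational.

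The next lemma is the classical Noether--Fano inequality. Its proof, and its use in parts (1) and (2) of Theorem \ref{t:conj}, follow the standard method (see \cite{Isk96}, \cite{Co}).

\begin{lemma}\label{l:NF}
If $b\ge0$ and $\mathcal{L}$ has multiplicity at most $a$ at every point, then $\chi$ is an isomorphism taking $f$ to $f'$.
\end{lemma}

\begin{proof}
Resolve $\chi$ by morphisms $p:W\to S$ and $p':W\to S'$. Write
\[
p'^*L'=p^*L-\sum m_jE_j,\qquad K_W=p^*K_S+\sum E_j=p'^*K_{S'}+E'.
\]
Here the $E_j$ are the total transforms of the exceptional curves of $p$, and $E'$ is effective with support the whole exceptional locus of $p'$. Multiplicities do not increase under blowups, so $m_j\le a$. Hence both classes
\[
aK_W+p'^*L'=b\,p^*f+\sum(a-m_j)E_j,\qquad a'K_W+p'^*L'=b'p'^*f'+a'E'
\]
are effective. The first pushes forward to $(a-a')K_{S'}+b'f'$ on $S'$. Intersecting with $f'$, or with $-K_{S'}$ if $f'=0$, gives $a\le a'$. In the same way the second gives $a'\le a$.

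So the two classes coincide. After clearing denominators, each right-hand side is the decomposition of one complete linear system into its moving and fixed parts. Thus $b\,p^*f=b'p'^*f'$, and $p$ contracts every curve that $p'$ contracts. Therefore $\chi^{-1}$ is a morphism, and it is an isomorphism because $S'$ is $G$-minimal. The equality of the moving parts shows that it respects the fibrations.
\end{proof}

An \emph{elementary transformation} of a conic bundle is centred at an orbit lying on smooth fibres, with at most one point on each. It blows up the orbit and contracts the strict transforms of those fibres. By Theorem \ref{t:dp} and Lemma \ref{l:node}, the five cases below cover all $G$-minimal surfaces.

\begin{theorem}\label{t:conj}
\begin{enumerate}
\item Let $(S,G,\phi)\in\mathbb{CB}$ with $K_S^2\le0$. Then $S'$ is in $\mathbb{CB}$, $K_{S'}^2=K_S^2$, and $\chi$ is a composition of elementary transformations and an isomorphism of conic bundles. If $G_K\not\simeq\ZZ_2$, then $\chi$ is an isomorphism.
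\item If $(S,G)\in\mathbb{D}$ and $K_S^2<9$, then $\chi$ is an isomorphism.
\item If $S=\PP^2$ and $G$ has no fixed point, then $S'\simeq\PP^2$.
\item If $S=\FF_n$ with $n$ even, then $S'\simeq\FF_{n'}$ with $n'$ even. Unless $n=n'=0$, we have $G\simeq\ZZ_m\times A_5$.
\item If $S$ is $\FF_n$ with $n$ odd, or $\PP^2$ with a fixed point, then $S'$ is also of one of these two kinds, and $G\simeq\ZZ_{2m}\circ\bA$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) From $0<L^2=a^2K_S^2+4ab$ we get $b>0$. Suppose that $\mathcal{L}$ has multiplicity $m>a$ at a point $y$, whose orbit has length $l$. The class $L$ has degree $2a$ on a fibre and degree $a$ on a component of a singular fibre. So the orbit lies on smooth fibres, with at most one point on each.

The elementary transformation at this orbit preserves (M), $K_S^2$ and $a$. It replaces the multiplicity $m$ by $2a-m$, so it lowers the positive integer $L^2$ by $l(m^2-(2a-m)^2)>0$. After finitely many steps Lemma \ref{l:NF} applies.

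The point $y$ must be fixed by $G_K$. If $G_K\not\simeq\ZZ_2$, then by Theorems \ref{t:exc} and \ref{t:V4} it has no fixed point on a smooth fibre, so no step is needed.

(2) If $\chi$ is not an isomorphism, Lemma \ref{l:NF} gives an orbit of length $l$ with multiplicity $m>a$. Then $a^2K_S^2=L^2\ge lm^2$, so $l<K_S^2$. On the quadric this contradicts (F1). In degrees $5$ and $3$ the subgroup $A_5$ acts trivially on such an orbit, and in degree $2$ the subgroup $L_2(7)$ does. This contradicts (F4).

(3)--(5) By (1) and (2) applied to $\chi^{-1}$, the surface $S'$ is also $\PP^2$ or a Hirzebruch surface. The groups are given by Theorems \ref{t:dp} and \ref{t:Fn}. Case (5) is the only one in which the derived series of $G$ ends in $\bA$. The only group common to (3) and (4) is $A_5$.

The subgroup $\ZZ_2^2\subset A_5\subset SO_3$ is diagonalizable, so it has a fixed point on $\PP^2$. It has none on $\FF_n$, where it acts faithfully on the base of a ruling. But the existence of a fixed point of an abelian group is a birational invariant, as observed in \cite{RY}. For surfaces this is immediate: the blowup of a fixed point contains a fixed eigendirection. So (3) and (4) are not birational to each other.
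\end{proof}

\begin{remark}
Parity is the only restriction on the Hirzebruch surfaces in (4) and (5). The map
\[
\FF_n\dashrightarrow\FF_{n+2},\qquad(t;x_0,x_1)\mapsto(t;\Phi_{12}\Phi_{20}x_0,\Phi_{30}x_1),\qquad n\ge0,
\]
commutes with the generators in Theorem \ref{t:Fn}(2). So each of those actions is birational to one on $\FF_0$, or to one on $\FF_1$ and hence on $\PP^2$. This fact is attributed to Cheltsov in \cite{T}; compare also \cite{Ch}, \cite{CTZ1}.
\end{remark}

\section{The list of groups.}\label{s:list}

Collecting the results of Sections \ref{s:dp} and \ref{s:cb}, we obtain the last part of the classification.

\begin{theorem}\label{t:list}
A finite nonsolvable group embeds in $\Cr_2(\CC)$ if and only if it appears in the following table. Its minimal models are those given in the indicated theorems.
\end{theorem}

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l}
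Group&Theorems\\\hline
$L_2(7)$&\ref{t:dp}(1), (5)\\
$\ZZ_2\times L_2(7)$&\ref{t:dp}(5)\\
$A_6$&\ref{t:dp}(1)\\
$S_5$&\ref{t:dp}(2), (3), (4)\\
$A_5\wr S_2$&\ref{t:dp}(2)\\
$A_5\times A_5$, $S_4\times A_5$, $A_4\times A_5$&\ref{t:Fn}\\
$D_{2n}\circ\bA$, $n\ge1$&\ref{t:exc} if $n\ge2$; \ref{t:V4} if $n=1$\\
$D_n\times A_5$, $n\ge2$&\ref{t:Fn}; also \ref{t:exc} if $n\ge3$, \ref{t:V4} if $n=2$\\
$\ZZ_{2n}\circ\bA$, $n\ge2$&\ref{t:dp}(1), \ref{t:Fn}\\
$\ZZ_n\times A_5$, $n\ge2$&\ref{t:Fn}; also \ref{t:dp}(2) and \ref{t:Z2} if $n=2$\\
$\bA$&\ref{t:dp}(1), \ref{t:Fn}, \ref{t:Z2}\\
$A_5$&\ref{t:dp}(1), (3), \ref{t:Fn}
\end{tabular}
\end{center}

\begin{remark}\label{r:list}
For odd $n$ we have $\ZZ_{2n}\circ\bA\simeq\ZZ_n\times\bA$ and $D_{2n}\circ\bA\simeq D_n\times\bA$, in agreement with \cite[Section 5]{T}. For even $n$ the lists differ. The linear group $\mu_4\bA\subset GL_2$, which has centre $\ZZ_4$, is missing there.

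In the other direction, the largest solvable normal subgroup of each group in our table embeds in $PGL_2$. This fails for $\ZZ_n\times\bA$ with even $n\ge4$ and for $D_n\times\bA$ with even $n\ge2$. These groups are therefore not subgroups of $\Cr_2(\CC)$.
\end{remark}

\end{document}
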